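# The hardness of testing hierarchical interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which interactions in a two-class problem can be detected by a test that is valid for arbitrary main effects, when the feature distribution is known. With continuous features, no sample size suffices if one of the interacting features acts monotonically. This covers every interaction that obeys the constraint of the hierarchical lasso, and for a binary feature that constraint is the exact boundary. For interactions of any order, the undetectable alternatives are the limits of certain latent threshold models. Only identity and logarithmic links avoid the phenomenon. It persists in the ordinary pairwise logistic model with $p$ features. There, the sample size needed to test a fixed interaction is bounded when hierarchy fails and lies between $\sqrt p$ and $p$ when it holds, with both orders attained.

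*Key words:* Interactions, testing, hierarchy, logistic regression.

## 1. Introduction

Suppose that a class label $Y\in\{0,1\}$ and features $X=(X_1,\ldots,X_p)$ are recorded on $n$ independent subjects. It is well understood when one can test whether a feature has any effect, given the others. With continuous features and no assumptions, no valid test has power [Shah and Peters (2020)]. If the distribution of $X$ is known, the conditional randomization test is exact, whatever the other features do [Candès et al. (2018)].

Interactions have resisted a similar treatment. Bůžková, Lumley and Rice (2011) explain why ordinary permutations do not generate the relevant null distribution. Simon and Tibshirani (2012) and Bien, Simon and Tibshirani (2015) leave the "forward" logistic model of $Y|X$ for a "backward" model of $X|Y$. Is the difficulty with the forward model a shortcoming of permutations, or is it part of the problem? And does hierarchy help?

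Hierarchy is the principle that large interactions accompany large main effects [Cox (1984)]. For main effects $\beta_j$ and interactions $\theta_{jk}$, the hierarchical lasso of Bien, Taylor and Tibshirani (2013) expresses it as

$$\sum_{k\ne j}|\theta_{jk}|\le|\beta_j|. \tag{1.1}$$

Bien, Simon and Tibshirani (2015) use a convex relaxation of (1.1) to gain power in the backward model. One would expect the interactions that satisfy (1.1) to be the easiest to establish.

In this paper we show that in the forward model they are the hardest, even with the distribution of $X$ known. Theorem 1 shows that, with continuous features, no valid test has power against them. Theorem 2 characterizes the undetectable alternatives for interactions of every order, and Theorem 3 identifies the links for which there are none. Theorem 4 finds the corresponding sample sizes in a parametric model with many features.

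The underlying mechanism is familiar. Odds ratios are not collapsible [Gail, Wieand and Piantadosi (1984), Neuhaus and Jewell (1993)], and unequal residual variation can imitate a logistic interaction [Allison (1999)]. Monotone response probabilities have additive latent representations [Vytlacil (2002)]. Those results concern omitted variables, whereas here every variable is observed and the interaction is identified. To connect the two settings we hide randomness in the fine structure of the features, an idea used by Shah and Peters (2020). Their theorem does not apply once the feature distribution is known. We also use the classical relation between testability and weak closure [Le Cam and Schwartz (1960), Ermakov (2017), Boeken et al. (2026)]. To our knowledge, the impossibility under a known feature distribution, its exact boundaries and the sample sizes are new. All proofs are in the Appendix.

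## 2. Testing interactions in the forward model

We first define the testing problem. We then treat hierarchical interactions, general null models and the choice of link.

### 2.1. Defining interactions and testability

Write $\eta(x)=P(Y=1|X=x)$ and $\sigma(t)=1/(1+e^{-t})$. The distribution $Q$ of $X$ is known throughout, so our negative results also hold when it is unknown. Let $x_{-j}$ denote all features but the $j$th. Two standard null hypotheses [Friedman and Popescu (2008)] are

$$
\begin{aligned}
H_j:&\quad \operatorname{logit}\eta(x)=f(x_j)+h(x_{-j}),\\
H_{jk}:&\quad \operatorname{logit}\eta(x)=f(x_{-k})+h(x_{-j}),
\end{aligned}
$$

for some measurable $f$ and $h$. The first says that feature $j$ interacts with nothing. For a binary treatment it says that the conditional odds ratio is constant. The second says that $j$ does not interact with $k$, so $H_j\subset H_{jk}$.

A test $\phi$ is a $[0,1]$-valued function of the sample. Its size is the supremum of $E_\eta\phi$ over the null. The size is unchanged if $f$ and $h$ are required to be smooth, because measurable functions are limits in probability of smooth ones.

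We call an alternative $\eta$ *untestable* if, for every $n$, the power of every test at $\eta$ is at most its size. We call it *testable* if there are tests whose size and type II error at $\eta$ both decay exponentially in $n$.

### 2.2. Hierarchical interactions

Say that $\eta$ is *monotone in feature $j$* if $\eta(x)=\tilde\eta(f(x_j),x_{-j})$ almost surely, for a measurable score $f$ and a measurable $\tilde\eta$ that is nondecreasing in its first argument. The effect of feature $j$ may then vary arbitrarily in size with the other features, but not in direction. Let

$$\kappa_j=P(X_{-j}=X'_{-j}),$$

where $X$ and $X'$ are independent draws from $Q$. This is zero if any feature other than $j$ is continuous.

**Theorem 1.** *Let $Q$ be any distribution on $\mathbb R^p$.*

(a) *If $\eta$ is monotone in feature $j$, then every test $\phi$ of $H_j$, or of any $H_{jk}$, satisfies*

$$E_\eta\phi\le\operatorname{size}(\phi)+\binom n2\kappa_j. \tag{2.1}$$

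(b) *Suppose that $X_j$ takes finitely many values, each with conditional probability given $X_{-j}$ bounded away from zero. If $\eta$ is not monotone in feature $j$, then it is testable for $H_j$.*

*Proof.* See Appendix A.1. ∎

In a randomized trial with a continuous covariate, therefore, a constant odds ratio can be refuted only by a reversal of the treatment effect. These are the qualitative interactions of Gail and Simon (1985). Discrete features need not help: with 100 other independent genotypes of allele frequency $1/2$, we have $\kappa_j=(3/8)^{100}<10^{-42}$.

Now consider the pairwise logistic model

$$\operatorname{logit}\eta(x)=\beta_0+\sum_j\beta_jx_j+\sum_{j<k}\theta_{jk}x_jx_k, \tag{2.2}$$

with $\theta_{kj}=\theta_{jk}$. The slope in $x_j$ is $\beta_j+\sum_{k\neq j}\theta_{jk}x_k$. It avoids a change of sign on $[-1,1]^{p-1}$ exactly when (1.1) holds, which gives the following.

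**Corollary 1.** *Let the features take values in $[-1,1]$, let $\kappa_j=0$, and let $\eta$ follow (2.2). If (1.1) holds, then $\eta$ is untestable for $H_j$ and for every $H_{jk}$.*

*Suppose in addition that $X_j\in\{\pm1\}$ satisfies the condition of Theorem 1(b), and that the support of $X_{-j}$ contains $\{\pm1\}^{p-1}$. Then $\eta$ is testable for $H_j$ if and only if (1.1) fails.*

There is a consequence for multiple testing. Suppose that $\eta$ depends only on $(x_j,x_k)$, is monotone in feature $j$, and that $X_k$ is continuous. Apply Theorem 1 to this pair, treating the other features as external randomization. Any interaction search that controls the false discovery rate at level $q$ under all additive logistic models then makes a discovery with probability at most $q$.

### 2.3. General null models

We next allow interactions of any order and any link. In this subsection and the next, each feature either takes finitely many values or is continuous on $[0,1]$. Let $\nu$ be the uniform product distribution, and assume that $Q$ has a density with respect to $\nu$ that is bounded away from zero.

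Let $G$ be a continuous, strictly increasing distribution function on $\mathbb R$. Let $\mathcal A$ be a family of subsets of $\{1,\ldots,p\}$, at least one of which contains a continuous feature. The null hypothesis is

$$\eta(x)=G\Big(\sum_{A\in\mathcal A}f_A(x_A)\Big)\quad\text{for some measurable } f_A. \tag{2.3}$$

This includes $H_j$, $H_{jk}$, the additive model, and the absence of interactions above a given order.

Attach an independent uniform variable $U_j$ to each *continuous* feature, and let $U_A$ collect those belonging to $A$. A *latent threshold model* is a function of the form

$$\eta(x)=P\Big(\sum_{A\in\mathcal A}F_A(x_A,U_A)>0\Big), \tag{2.4}$$

where the $F_A$ are measurable and the sum is almost surely nonzero. Let $\mathcal L$ be the $L^1(\nu)$ closure of the set of these functions.

**Theorem 2.** *For the null hypothesis (2.3), every $\eta\in\mathcal L$ is untestable and every $\eta\notin\mathcal L$ is testable. At any given level, a single sequence of valid tests is consistent against all $\eta\notin\mathcal L$.*

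*Proof.* See Appendix A.2. ∎

The set $\mathcal L$ involves neither $G$ nor $Q$. Thus the logit, probit and complementary log-log links give the same testable alternatives. In two basic cases we can locate the boundary exactly.

**Corollary 2.**

(a) *Let $T$ be a set of $k$ features with values $\pm1$, and let some other feature be continuous. Consider the null of no $k$-way interaction among them, $\mathcal A=\{\{1,\ldots,p\}\setminus\{j\}:j\in T\}$. Put $\chi(x_T)=\prod_{j\in T}x_j$. Then $\eta$ is untestable if and only if*

$$\Big|\sum_{x_T}\chi(x_T)\eta(x)\Big|\le2^{k-1}-1\quad\text{for almost every }x_{-T}. \tag{2.5}$$

(b) *Let $p=2$, let both features be continuous, and consider the additive null. The checkerboard*

$$\eta(x)=\tfrac12+\gamma\operatorname{sign}(x_1-\tfrac12)\operatorname{sign}(x_2-\tfrac12)$$

*is untestable if and only if $|\gamma|\le1/6$.*

*Proof.* See Appendix A.2. ∎

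At one extreme, $k=1$, condition (2.5) says that the feature has no effect, so every main effect is testable. For general $k$, part (a) says that an interaction is testable only where $\chi$ or $-\chi$ classifies the $2^k$ cells with average error below $2^{-k}$. High-order interactions must be almost deterministic to be detected.

Part (b) shows that the difficulty is not confined to hierarchical or removable interactions [for the latter, see Berrington de González and Cox (2007)]. A pure crossover with risks $2/3$ and $1/3$ has no main effects and a ratio of odds ratios equal to 16, yet it is untestable. The extremal latent variables are Efron's nontransitive dice [Gardner (1970)].

### 2.4. The choice of link

Could another scale do better? Let $p=2$, with $X_2$ continuous and $X_1$ nonconstant. For a continuous, strictly increasing $g:(0,1)\to\mathbb R$, consider the null

$$g(\eta(x))=f_1(x_1)+f_2(x_2). \tag{2.6}$$

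**Theorem 3.** *Every $(0,1)$-valued $\eta$ that violates (2.6) is testable if and only if $g(u)$ is an affine function of $u$, or of $\log|u-u_0|$ for some $u_0\notin(0,1)$.*

*Proof.* See Appendix A.3. ∎

Interactions in risk differences and risk ratios are therefore always testable. These are the scales long known to be collapsible. The theorem shows that their advantage remains when no variable is omitted.

## 3. Some insight into the untestable alternatives

Suppose that a treatment changes the risk from 0.1 to 0.9 in one group and from 0.4 to 0.6 in another. The odds ratios are 81 and 2.25.

Now imagine that the second group contains three kinds of subject. A quarter have risks 0.1 and 0.9. Three eighths have risk essentially zero in both arms, and three eighths have risk essentially one. The group averages are still 0.4 and 0.6, but every subject can be given an odds ratio of 81.

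The null hypothesis is free to encode these kinds in the values of another feature. If the encoding is on a scale finer than the spacing of the sample, the data cannot reveal it, and knowing $Q$ does not help.

What this construction cannot do is reverse the direction of the effect. The constraint (1.1) rules out reversals, and so removes the only evidence that a valid test of $H_j$ could use.

## 4. A parametric model with many features

Many small coefficients can play the role of a rough function. Let the features be independent, with $X_1,X_2$ uniform on $\{\pm1\}$ and $X_3,\ldots,X_p$ standard normal. Restrict attention to the pairwise model (2.2). Assume that the coefficient vector has Euclidean norm at most $B$, and that at most $s$ nonzero coefficients involve $X_3,\ldots,X_p$. The value $s=\infty$ imposes no sparsity.

In this model $H_1$ states that $\theta_{1k}=0$ for all $k$, and $H_{12}$ that $\theta_{12}=0$. We take the simplest alternative,

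$$\eta(x)=\pi(x_1,x_2)=\sigma(\beta_0+\beta_1x_1+\beta_2x_2+\theta x_1x_2). \tag{4.1}$$

Let $n^*(H)$ be the smallest $n$ for which some test of $H$ has size at most 0.1 and power at least 0.9 at (4.1). Under (4.1), the log odds ratios between $X_1$ and $X_2$ within classes 1 and 0 are

$$D_1=\sum_{x_1,x_2}x_1x_2\log\pi(x_1,x_2),\qquad D_0=\sum_{x_1,x_2}x_1x_2\log\{1-\pi(x_1,x_2)\}.$$

**Theorem 4.** *There is a $B_0$, depending on the alternative, such that the following hold for each fixed $B\ge B_0$ and all large $p$.*

(a) *If $|\theta|>|\beta_1|$, then $n^*(H_1)$ is bounded.*

(b) *If $0<|\theta|<|\beta_1|$ and $s=\infty$, then*

$$\sqrt p\lesssim n^*(H_1)\le n^*(H_{12})\lesssim p.$$

*Moreover, $n^*(H_1)\asymp\sqrt p$ if $|\theta|>|\beta_2|$, and $n^*(H_1)\asymp n^*(H_{12})\asymp p$ if $D_0D_1>0$.*

(c) *Fix $\delta\in(0,1/2)$. If $0<|\theta|\le(1-\delta)|\beta_1|$ and $2\le s\le p^{1/2-\delta}$, then*

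$$n^*(H_1)\asymp n^*(H_{12})\asymp\frac1{\theta^2}+\frac{s\log p}{|\theta|}.$$

*The implied constants do not depend on $s$ or $p$. In (c), neither they nor $B_0$ depend on $\theta$.*

*Proof.* See Appendix A.4. ∎

The condition $D_0D_1>0$ says that the two features are associated in the same direction in both classes. If $\beta_1\beta_2\neq0$, it holds for all sufficiently small $\theta$. Indeed, at $\theta=0$ we have $D_0=D_1\ne0$, by strict convexity of $\log(1+e^t)$. Without sparsity, the picture for a fixed nonzero interaction is as follows.

| Interaction | Hierarchy | Order of $n^*(H_1)$ |
|---|---|---|
| Larger than $\lvert\beta_1\rvert$ | Fails at feature 1 | $1$ |
| Between $\lvert\beta_2\rvert$ and a larger $\lvert\beta_1\rvert$ | Holds at feature 1 only | $\sqrt p$ |
| Small relative to both main effects | Holds at both features | $p$ |

Part (c) says that the smallest detectable hierarchical interaction has order $n^{-1/2}+s\log p/n$. In linear regression, the second term arises from an unknown design and disappears when the design and noise level are known [Cai and Guo (2017)]. For logistic interactions it remains.

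## 5. Discussion

We have shown that a test of a logistic interaction generally rests on a quantitative restriction on the rest of the regression function. This is so in randomized experiments, and for the hierarchical interactions that are usually thought most plausible. Without such a restriction, a test can respond only to the alternatives outside $\mathcal L$.

These results do not call into question convex hierarchical testing, whose hypotheses concern the backward model. They give a further reason for that choice. Suppose that main effects are arbitrary class-specific increasing transformations of continuous features, and that no interaction means equal copulas for $(X_j,X_k)$ in the two classes. Divide each class into disjoint pairs of subjects and record which pairs are concordant. Fisher's exact test on these counts is valid, and it is consistent whenever Kendall's correlation differs between the classes.

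Two questions remain open. When $|\theta|\le|\beta_2|$ and $D_0D_1\le0$, Theorem 4(b) places $n^*$ only between $\sqrt p$ and $p$. It would also be useful to have a description as explicit as (2.5) for the additive model with many continuous features.

## Appendix: Proofs

### A.1. Proof of Theorem 1

(a) Since $H_j\subset H_{jk}$, it suffices to treat $H_j$. Write $z=x_{-j}$. For $u\in(0,1)$, let

$$T(z,u)=\inf\{t:\tilde\eta(t,z)>u\}\in[-\infty,\infty].$$

By monotonicity the infimum may be taken over the rationals, so $T$ is measurable. Put $e(z,u)=1$ if $T$ is finite and $\tilde\eta(T,z)>u$, and $e(z,u)=-1$ otherwise. Let $T_M$ equal $T$, with $\pm\infty$ replaced by $\pm M$. As $M\to\infty$,

$$\sigma\big(M\{f(x_j)-T_M(z,u)\}+\sqrt M\,e(z,u)\big)\to1\{\tilde\eta(f(x_j),z)>u\} \tag{A.1}$$

for every $x$ and $u$.

Partition $\mathbb R^{p-1}$ into dyadic cubes of side $2^{-\ell}$, and let $c(z)$ be the cube containing $z$. Draw an independent uniform $U_c$ for each cube, and define

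$$\eta_U(x)=1\{\eta(x)>U_{c(z)}\}.$$

For fixed $U$, the left side of (A.1) with $u=U_{c(z)}$ belongs to $H_j$. Dominated convergence gives $E_{\eta_U}\phi\le\operatorname{size}(\phi)$.

Now average over $U$. Given the features, and provided that no two subjects fall in the same cube, the labels are independent with success probabilities $\eta(X_i)$. Hence

$$E_\eta\phi\le\operatorname{size}(\phi)+\binom n2P\{c(X_{-j})=c(X'_{-j})\}.$$

The last probability decreases to $\kappa_j$ as $\ell\to\infty$.

(b) For each total order $\prec$ on the values of $X_j$, there are values $a\prec b$ such that $S=\{z:\eta(a,z)>\eta(b,z)\}$ has positive probability. The variable

$$\psi_\prec=Y\,1\{X_{-j}\in S\}\left[\frac{1\{X_j=a\}}{P(X_j=a|X_{-j})}-\frac{1\{X_j=b\}}{P(X_j=b|X_{-j})}\right]$$

is bounded and has mean $\delta_\prec>0$ under $\eta$. Its mean is at most zero under any null whose $f$ is nondecreasing along $\prec$, and every null has such an order.

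Reject when the sample mean of every $\psi_\prec$ exceeds $\delta_\prec/2$. There are finitely many orders, so Hoeffding's inequality makes both errors exponentially small. ∎

### A.2. Proofs of Theorem 2 and Corollary 2

Let $\Pi_\ell$ denote conditional expectation under $\nu$ given the finite features and the first $\ell$ binary digits of each continuous feature. It averages over $N_\ell$ cells of equal measure, and $\Pi_\ell\eta\to\eta$ in $L^2(\nu)$. A sequence of $[0,1]$-valued functions $\eta_m$ converges weakly to $\eta$ in $L^2(\nu)$ if and only if $\Pi_\ell\eta_m\to\Pi_\ell\eta$ for every $\ell$. The weak topology on these functions is metrizable.

The first lemma is the version of the classical criterion that we need.

**Lemma 1.** *For any null class $\mathcal N$ of $[0,1]$-valued functions, the members of the weak closure of $\mathcal N$ are untestable and all other $\eta$ are testable. At any given level, one sequence of valid tests is consistent against all of the latter.*

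*Proof.* Let $q\ge q_0>0$ be the density of $Q$. We have

$$E_\eta\phi=\sum_{y\in\{0,1\}^n}\int\phi(x,y)\prod_{i=1}^nq(x_i)\,\eta(x_i)^{y_i}\{1-\eta(x_i)\}^{1-y_i}\,d\nu^n(x).$$

For each $y$, the function $\phi\prod_iq(x_i)$ can be approximated in $L^1(\nu^n)$ by linear combinations of indicators of product sets. For such an indicator the integral factorizes, and each factor is weakly continuous in $\eta$. Thus $E_\eta\phi$ is weakly continuous, which proves the first claim.

If $\eta$ is outside the weak closure, then for some $\ell$ the table $\Pi_\ell\eta$ has sup-norm distance $\delta>0$ from $\Pi_\ell\mathcal N$. On each cell $c$, define

$$\hat\eta_\ell(c)=\frac{N_\ell}n\sum_i\frac{Y_i1\{X_i\in c\}}{q(X_i)}.$$

Under any true regression function $\eta'$, Hoeffding's inequality gives

$$P(\|\hat\eta_\ell-\Pi_\ell\eta'\|_\infty>\varepsilon)\le2N_\ell\exp(-2n\varepsilon^2q_0^2/N_\ell^2). \tag{A.2}$$

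Rejecting when $\hat\eta_\ell$ is farther than $\delta/2$ from $\Pi_\ell\mathcal N$ makes both errors exponentially small.

For a single test of level $\alpha$, choose $\varepsilon_\ell$ so that the right side of (A.2) equals $\alpha2^{-\ell}$. Reject if the distance exceeds $\varepsilon_\ell$ for some $\ell\ge1$. This test is valid, and it is consistent because each $\varepsilon_\ell\to0$ as $n\to\infty$. ∎

*Proof of Theorem 2.* Let $\mathcal N$ be the class (2.3). By Lemma 1, it suffices to show that its weak closure is $\mathcal L$.

Take $\eta$ of the form (2.4), and call the sum $S(x,U)$. Since $S\neq0$ almost surely, $G(MS)\to1\{S>0\}$ as $M\to\infty$. Each $F_A$ can be approximated in measure by dyadic step functions. The weak closure is closed in norm, so we may assume that

$$\eta(x)=E\,G(S(x,U)),$$

where $S=\sum_AF_A(x_A,U_A)$ is constant in $x$ on the cells of some level $\ell$.

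For $m\ge\ell$, let $u^{(m)}_j$ be the fractional part of $2^mx_j$, and put $\eta_m(x)=G(S(x,u^{(m)}))$. The term indexed by $A$ depends only on $x_A$, so $\eta_m\in\mathcal N$. On each cell of level $m$, the $u_j^{(m)}$ are independent and uniform under $\nu$. Therefore $\Pi_m\eta_m=\eta$, and $\eta_m\to\eta$ weakly. This shows that $\mathcal L$ is contained in the weak closure.

Conversely, take $\eta'=G(\sum_Af_A)\in\mathcal N$. Set $x'_j=2^{-\ell}(\lfloor2^\ell x_j\rfloor+U_j)$ for continuous features, and $x'_j=x_j$ for the others. With an independent $\xi\sim G$,

$$\Pi_\ell\eta'(x)=P\Big(\sum_Af_A(x'_A)-\xi>0\Big).$$

Choose a continuous feature $j$ belonging to some $A\in\mathcal A$. One uniform variable can generate both $U_j$ and $\xi$, so $\xi$ can be absorbed into the term indexed by $A$. The sum is almost surely nonzero because $G$ is continuous. Hence $\Pi_\ell\mathcal N\subset\mathcal L$.

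If $\eta_m\in\mathcal N$ converge weakly to $\eta$, then $\Pi_\ell\eta_m\to\Pi_\ell\eta$ in norm, so $\Pi_\ell\eta\in\mathcal L$. Letting $\ell\to\infty$ gives $\eta\in\mathcal L$. ∎

*Proof of Corollary 2.* (a) A function on $\{\pm1\}^T$ is a sum of terms that each omit a coordinate if and only if it is orthogonal to $\chi$. A sign pattern $\epsilon$ is realized by a nowhere zero function orthogonal to $\chi$ if and only if $\sum w\,\epsilon\chi=0$ for some positive weights $w$. This means precisely that $\epsilon\ne\pm\chi$.

Let $\mathcal P$ be the convex hull of the 0–1 tables other than $(1\pm\chi)/2$. Replace each entry at which $\chi=-1$ by its complement. Then (2.5) becomes

$$1\le\sum_iy_i\le2^k-1,\qquad y\in[0,1]^{2^k}.$$

The vertices of this polytope are integral, and they are all the 0–1 vectors except the two constant ones. So (2.5) describes $\mathcal P$.

Given $x_{-T}$ and $U$, a latent threshold model produces a 0–1 table in $\mathcal P$. Averaging over $U$ and taking limits shows that $\mathcal L$ satisfies (2.5).

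Conversely, if $\eta$ satisfies (2.5), so does $\Pi_\ell\eta$. On each cell of $x_{-T}$, write its table as a mixture of vertices of $\mathcal P$. Use the latent variable of a continuous feature to select a vertex, and realize that vertex by a function orthogonal to $\chi$. Every $A\in\mathcal A$ contains this feature and all of $x_{-T}$, so the result has the form (2.4). Thus $\Pi_\ell\eta\in\mathcal L$ for all $\ell$, and $\eta\in\mathcal L$.

(b) By symmetry, take $\gamma\ge0$. Efron's dice have faces

$$A=(4,4,4,4,0,0),\quad B=(3,3,3,3,3,3),\quad C=(6,6,2,2,2,2),\quad D=(5,5,5,1,1,1).$$

Each of the events $A>B$, $B>C$, $C>D$ and $D>A$ has probability $2/3$. Let $F_1$ be a roll of $A$ or $C$, according as $x_1$ is above or below $1/2$. Likewise, let $-F_2$ be a roll of $B$ or $D$ according to $x_2$. Then (2.4) is the checkerboard with $\gamma=1/6$. Replacing $F_1$ by a fair choice of $\pm7$, with a suitable probability, gives every smaller $\gamma$.

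For the converse we use the theorem of Usiskin (1964); see also Komisarski (2021). It states that any independent real variables satisfy

$$\min\{P(A>B),P(B>C),P(C>D),P(D>A)\}\le2/3.$$

Suppose that a checkerboard with $\gamma>1/6$ lies in $\mathcal L$. Then some model (2.4) has average above $2/3$ on two opposite quadrants, and below $1/3$ on the other two. Let $A$ and $C$ have the laws of $F_1(x_1,U_1)$ with $x_1$ uniform on the upper and lower halves. Define $B$ and $D$ in the same way from $-F_2$, and take the four variables independent. There are no ties in the four comparisons, so all four probabilities exceed $2/3$. This is a contradiction. ∎

### A.3. Proof of Theorem 3

By Lemma 1, the question is whether every $(0,1)$-valued weak limit of null functions is itself null. For affine $g$ this holds, because the additive functions form a closed subspace.

For the logarithmic links, put $\psi=|\eta-u_0|$, which is affine in $\eta$. The null states that $\psi$ is a product, or equivalently that

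$$\psi(x_1,x_2)\iint\psi=\int\psi(x_1,v)\,d\nu_2(v)\int\psi(u,x_2)\,d\nu_1(u).$$

This identity survives weak limits, since the two factors on the right are bounded and depend on different variables.

Conversely, suppose that every $(0,1)$-valued weak limit is null. Let $G=g^{-1}$, defined on an open interval $I$, and let $G_h(t)=\{G(t+h)+G(t-h)\}/2$. Take $t,t'$ with $t\pm h,t'\pm h\in I$. Let $f_1$ take each of the values $t$ and $t'$ on a set of positive measure. Let $f_2$ be zero for $x_2<1/2$, and let it alternate between $\pm h$ on ever finer dyadic intervals for $x_2>1/2$.

The weak limit of $G(f_1+f_2)$ is $G(f_1)$ on the first half and $G_h(f_1)$ on the second. Since this limit is null, $g(G_h(t))-t$ does not depend on $t$. Calling it $M(h)$, we obtain

$$G(t+h)+G(t-h)=2G(t+M(h)),\qquad|M(h)|\le h. \tag{A.3}$$

This is a local form of the equation for translation-invariant means [Hardy, Littlewood and Pólya (1952), Chapter 3]. To solve it, fix a compact subinterval of $I$ and convolve $G$ with a smooth probability kernel of small support. The result $\tilde G$ has positive derivative and satisfies (A.3) there for small $h$, with the same $M$. A Taylor expansion gives

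$$\tilde G''(t)/\tilde G'(t)=\lim_{h\to0}2M(h)/h^2=:\omega.$$

The right side depends on neither $t$ nor the kernel. Hence $\tilde G$ lies in the span of $1$ and $e^{\omega t}$, or of $1$ and $t$ if $\omega=0$. Shrinking the kernel gives the same conclusion for $G$, and inverting gives the stated forms of $g$. ∎

### A.4. Proof of Theorem 4

Write $t=(x_1,x_2)$, $Z=(X_3,\ldots,X_p)$ and $d=p-2$. For a model $\eta$, let $\bar\eta(t)=E\,\eta(t,Z)$ be its marginal table. Positive constants $c,C$ may change from line to line and have the dependence allowed in the theorem. Since $H_1\subset H_{12}$, a lower bound for $H_1$ applies to $H_{12}$, and an upper bound for $H_{12}$ applies to $H_1$.

**Step 1: A second moment bound.** We use the mixture method, as in Ingster, Tsybakov and Verzelen (2010). Suppose that $\eta_u$ is a random null model with $\bar\eta_u=\pi$ for every $u$. Its one-observation likelihood ratio against the alternative is

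$$1+\frac{(\eta_u-\pi)(Y-\pi)}{\pi(1-\pi)}.$$

The $\chi^2$ divergence of the $n$-sample mixture from the alternative is therefore $E\{1+K(u,u')\}^n-1$. Here $u'$ is an independent copy of $u$, and

$$K(u,u')=\frac14\sum_t\frac{\operatorname{Cov}\{\eta_u(t,Z),\eta_{u'}(t,Z)\}}{\pi(t)\{1-\pi(t)\}}.$$

If $Ee^{nK}\le2$, the total variation distance is at most $1/2$, and no test has the required size and power.

We bound $K$ by a Hermite expansion. Let $(V_i,V_i')$ be independent pairs of standard normal variables with correlations $\rho_i$. Then

$$\operatorname{Cov}\{f(V),f(V')\}=\sum_{a\ne0}\hat f_a^2\prod_i\rho_i^{a_i}\le\operatorname{Var}f(V)\,\max_i|\rho_i|. \tag{A.4}$$

If $f$ is even, only terms of total degree at least two appear, and $\max_i|\rho_i|$ may be replaced by $\max_i\rho_i^2$.

**Step 2: Lower bounds from linear terms.** Suppose that $0<|\theta|\le(1-\delta)|\beta_1|$. By changing the signs of $x_1$ and $x_2$, assume $\beta_1,\theta>0$. Put $\pi_\pm=\pi(\pm1,-1)$. Uniformly in $\theta$, these lie in a compact subset of $(0,1)$, and $\pi_+-\pi_-\ge c$.

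For a standard normal $V$, define

$$F_v(y)=E\,\sigma(y+\sqrt v\,V),\qquad\psi(v)=F_v^{-1}(\pi_+)-F_v^{-1}(\pi_-).$$

Then $\psi(0)=2(\beta_1-\theta)$. We claim that

$$\psi(v)=2(\beta_1+\theta)\quad\text{for some }v\le C\theta. \tag{A.5}$$

Since $\partial_vF_v=F_v''/2$, the derivative $\partial_vF_v^{-1}(w)$ is $-F_v''/(2F_v')$ evaluated at $F_v^{-1}(w)$. It is continuous in $(v,w)$ and equals $w-1/2$ at $v=0$. Thus $\psi'\ge c$ on some interval $[0,v_0]$, uniformly in $\theta$. This gives (A.5) when $4\theta\le cv_0$.

Also $F_v'\le1/(2\sqrt v)$, so $\psi(v)\ge c\sqrt v$. A solution $v\le C$ therefore always exists, which gives (A.5) for the remaining $\theta$.

Put $b=\beta_1+\theta$, $m(1)=\beta_0+\beta_2$ and $m(-1)=F_v^{-1}(\pi_+)-b$. For a unit vector $u\in\mathbb R^d$, define

$$\operatorname{logit}\eta_u=bx_1+m(x_2)+\sqrt v\,\frac{1-x_2}2\,u^\top Z.$$

This model satisfies $H_1$ and has bounded coefficient norm. By (A.5), $\bar\eta_u=\pi$.

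Take $u=1_S/\sqrt k$, where $S$ is a uniformly chosen set of size $k$. Then $2k$ coefficients involve $Z$. The variance of $\eta_u(t,Z)$ is at most $v/16$, so (A.4) gives $K\le C\theta|S\cap S'|/k$. Comparing sampling without and with replacement [Hoeffding (1963), Theorem 4],

$$Ee^{nK}\le\exp\Big\{\frac{k^2}d\big(e^{Cn\theta/k}-1\big)\Big\}.$$

Step 1 now yields

$$n^*(H_1)\ge\frac{ck}{\theta}\log\Big(1+\frac{d\log2}{k^2}\Big).$$

The choice $k=\lfloor\sqrt d\rfloor$ gives the bound $\sqrt p$ in (b). The choice $k=\lfloor s/2\rfloor$ gives the term $s\log p/|\theta|$ in (c). Finally, setting $\theta=0$ in (4.1) gives a null at Kullback–Leibler divergence at most $C\theta^2$ per observation, so $n^*\ge c/\theta^2$.

**Step 3: A lower bound from quadratic terms.** Suppose that $D_0D_1>0$. For a standard normal $V\in\mathbb R^{2r}$, let

$$q_r(V)=1+\frac1r\Big(\sum_{1\le i<j\le r}V_iV_j+\sum_{r<i<j\le2r}V_iV_j\Big).$$

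Each of the two sums, divided by $r$, converges in law to $(\chi_1^2-1)/2$. Hence $q_r(V)$ converges to a standard exponential variable.

Let $F_\lambda(y)=E\,\sigma(y-\lambda q_r(V))$. This is the distribution function of $\xi+\lambda q_r(V)$, with $\xi$ logistic. As $r,\Lambda\to\infty$,

$$F_\Lambda^{-1}(w)/\Lambda\to-\log(1-w),\qquad F_{-\Lambda}^{-1}(w)/\Lambda\to\log w.$$

Consider the contrast $\Delta(\lambda)=\sum_tx_1x_2F_\lambda^{-1}(\pi(t))$. We have $\Delta(\Lambda)/\Lambda\to-D_0$ and $\Delta(-\Lambda)/\Lambda\to D_1$, and these limits have opposite signs. Fix $r$ and $\Lambda$ large. By continuity, $\Delta(\lambda)=0$ for some $\lambda$. For this $\lambda$ we can write

$$F_\lambda^{-1}(\pi(t))=b_0+b_1x_1+b_2x_2.$$

Take $2r$ disjoint blocks $Z^{(i)}$ of $Z$, each of length $m=\lfloor d/(2r)\rfloor$. Draw the $u_i$ independently and uniformly from $\{\pm m^{-1/2}\}^m$, and put $V_i=u_i^\top Z^{(i)}$. The model

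$$\operatorname{logit}\eta_u=b_0+b_1x_1+b_2x_2-\lambda q_r(V)$$

has the form (2.2), satisfies $H_1$, and has $\bar\eta_u=\pi$. Its coefficient norm does not depend on $p$.

Since $\eta_u$ is even in $V$, we have $K\le C\sum_i\rho_i^2$, where $\rho_i=u_i^\top u_i'$. Each $\rho_i$ is an average of $m$ independent signs, so $Ee^{a\rho_i^2}\le(1-2a/m)^{-1/2}$ for $0\le a<m/2$. Therefore

$$Ee^{nK}\le(1-2Cn/m)^{-r}\le2\quad\text{for }n\le cp.$$

This proves $n^*(H_1)\gtrsim p$. We take $B_0$ large enough to cover the null models of Steps 2 and 3.

**Step 4: The effect of the other features.** Any null model can be written as

$$\operatorname{logit}\eta(t,Z)=m(t)+W_t,\qquad W_t=L_t+R.$$

Here $m(t)$ is additive in $x_1$ and $x_2$, $L_t$ is linear in $Z$, and $R$ is a centered quadratic form that does not depend on $t$. Put $\tau_t^2=EW_t^2$. Both $m(t)$ and $\tau_t$ are bounded in terms of $B$, so $\bar\eta(t)$ stays in a compact subset of $(0,1)$. Since $EW_t=0$, a Taylor expansion gives

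$$|\operatorname{logit}\bar\eta(t)-m(t)|\le C\tau_t^2. \tag{A.6}$$

We also have

$$E\{\eta(t,Z)W_t\}\ge c\tau_t^2,\qquad E\{\eta(t,Z)L_t\}\ge cEL_t^2. \tag{A.7}$$

To see this, drop the subscript $t$ and fix a large constant $M$. By monotonicity of $\sigma$,

$$E(\eta W)=E[\{\sigma(m+W)-\sigma(m)\}W]\ge c_ME[W^21\{|W|\le M\}].$$

Gaussian polynomials of degree at most two satisfy $EW^4\le81\tau^4$. The truncation therefore removes at most $81\tau^4/M^2\le\tau^2/2$, which proves the first inequality.

For the second, the symmetry $Z\mapsto-Z$ gives

$$E(\eta L)=\tfrac12E[\{\sigma(m+R+L)-\sigma(m+R-L)\}L]\ge c_ME[L^21\{|L|\le M,|R|\le M\}].$$

By the Cauchy–Schwarz and Chebyshev inequalities, this truncation removes at most $(C/M)EL^2$.

**Step 5: Detecting the other features.** Let $h$ range over one of two dictionaries: the linear monomials $Z_k$, or all monomials $Z_k$ and $Z_kZ_l$ with $k<l$. Let $\zeta\in\mathbb R^N$ have coordinates

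$$2Y\,1\{(X_1,X_2)=t\}\,h(Z).$$

Thus $N=4d$ for the linear dictionary and $N\le4d^2$ for the full one. Without the factor $Y$ these coordinates are orthonormal, so $E\zeta\zeta^\top\preceq I$ under every model.

Put $\mu=E\zeta$, which is zero under the alternative. For a null model, let $\tau=\max_t(EL_t^2)^{1/2}$ in the linear case and $\tau=\max_t\tau_t$ in the full case. If $\tau>0$, then (A.7) provides a unit vector $a$, with at most $s$ nonzero entries, such that $a^\top\mu\ge c\tau$.

Fix $\varepsilon\in(0,1]$. We construct an alarm that has probability at most 0.05 under the alternative, and at least 0.95 under every null with $\tau\ge\varepsilon$, provided that

$$n\ge C\varepsilon^{-2}\min(\sqrt N,\ s\log p). \tag{A.8}$$

For the term $\sqrt N$, use the average of $\zeta_i^\top\zeta_{i'}$ over $i\ne i'$. Its mean is $\|\mu\|^2$, and its variance is at most

$$\frac{4\|\mu\|^2}n+\frac{2N}{n(n-1)}.$$

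By Chebyshev's inequality, a threshold at a small multiple of $\varepsilon^2$ works.

For the term $s\log p$, use the maximum of $a^\top\bar\zeta$ over $s$-sparse unit vectors $a$, where $\bar\zeta$ is the sample mean. Under the alternative, the coordinates of $\zeta$ are centered and uniformly subexponential. Bernstein's inequality, a union bound and $n\ge\log p$ then bound the maximum by $C\sqrt{s\log p/n}$ with probability 0.95. Under a null with $\tau\ge\varepsilon$, Chebyshev's inequality shows that it is at least $c\varepsilon-C/\sqrt n$ with probability 0.95. A threshold at a small multiple of $\varepsilon$ works.

**Step 6: The tests.** Let $\hat\pi(t)=(4/n)\sum_iY_i1\{(X_{i1},X_{i2})=t\}$. If $n\ge C/\Gamma^2$, then under any model $\|\hat\pi-\bar\eta\|_\infty\le\Gamma/3$ with probability at least 0.95.

Reject when there is no alarm and $\|\hat\pi-\pi\|_\infty\le\Gamma/3$. This test has power at least 0.9. Its size is at most 0.05, provided that every null with $\tau<\varepsilon$ satisfies $\|\bar\eta-\pi\|_\infty\ge\Gamma$. We verify this condition in three cases.

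*The general bound for $H_{12}$.* Use the full dictionary, with $\varepsilon^2$ a small multiple of $|\theta|$. By (A.6) and the additivity of $m$, a null with $\tau<\varepsilon$ has

$$\Big|\sum_tx_1x_2\operatorname{logit}\bar\eta(t)\Big|\le2|\theta|.$$

The same contrast for $\pi$ is $4\theta$. The logit is Lipschitz on compact subsets of $(0,1)$, so we may take $\Gamma=c|\theta|$. With (A.8), this gives

$$n^*(H_{12})\le C\Big\{\frac1{\theta^2}+\frac{\min(p,\ s\log p)}{|\theta|}\Big\}.$$

This proves the upper bound $p$ in (b) and the upper bound in (c).

*The case $|\theta|>|\beta_2|$ in (b).* Use the linear dictionary. Under $H_1$ with $\tau<\varepsilon$, the table $\bar\eta$ is within $\varepsilon/4$ of $F(m(t))$, where $F(y)=E\,\sigma(y+R)$ is increasing. In that table, the effects of $x_2$ at $x_1=1$ and at $x_1=-1$ have a nonnegative product. This is a closed condition, and $\pi$ violates it because $|\theta|>|\beta_2|$. We may therefore take $\varepsilon$ and $\Gamma$ to be small constants, and (A.8) gives $n^*(H_1)\le C\sqrt p$.

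*Part (a).* Under $H_1$, the effect of $x_1$ in $\bar\eta$ has the sign of its coefficient at both values of $x_2$, whatever the other terms are. In $\pi$ the two effects have opposite signs, since $|\theta|>|\beta_1|$. So $\Gamma$ may be taken constant and no alarm is needed. ∎
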